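# EXACT TUNNELING SPECTRUM OF A "CENTRAL SPIN" IN A FINITE SPIN BATH WITH ARBITRARY FLIP AMPLITUDES

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a tunneling central spin coupled to $N$ bath spins which precess much faster than it tunnels. The solution of this problem by Prokof'ev and Stamp requires small amplitudes for the bath spins to flip, a large bath, and a small polarisation. We remove these three restrictions. For bath spins with a common precession frequency, we show that the resonant tunneling matrix is a Baxter operator of a Gaudin magnet. We find all its singular values, for any $N$, any unequal flip amplitudes and any bias. They correspond one-to-one to the solutions of a single polynomial identity, and give the correlation function at any temperature.

For weak flips we recover the known Bessel function law, now with an explicit error. For strong unequal flips that law fails: a finite fraction of the unpolarised states have splittings exponentially small in $\sqrt N$. Interference between tunneling paths is included exactly when the flips are transverse. Longitudinal phases and a spread of frequencies are included in the unpolarised group, with an error bound.

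## I. INTRODUCTION

In what follows we obtain the exact tunneling spectrum of a central spin whose transitions disturb a bath of microscopic spins. The problem arises whenever a nanomagnet tunnels in the presence of its own nuclei. It turns out to be integrable, and so may also interest those working on exactly solved models.

The model is due to Prokof'ev and Stamp [1,2]. They identified three mechanisms which suppress coherence ("topological decoherence", "orthogonality blocking" and "degeneracy blocking"), and represented each by an average over the motion of a free two-level system. The many-body content of their solution lies in the orthogonality average. If the $k$-th bath spin flips with amplitude $\beta_k$, then at bath polarisation $M$ the tunneling amplitude $\Delta$ is replaced by

$$\Delta\,J_M(2\sqrt\kappa\,x),\qquad \kappa\simeq\tfrac12\sum_k\beta_k^2 , \tag{1.1}$$

with weight $2xe^{-x^2}dx$. This follows from expanding to second order in each $\beta_k$, exponentiating, and neglecting $M/N$.

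Later treatments keep the expansion in $\beta_k$ [2,3], and the resulting lineshapes have been questioned [4]. Finite amplitudes have been handled exactly for *equivalent* nuclei, whose total spin is conserved [5]. Inequivalent nuclei have no such symmetry, and we know of no exact solution for them. The Bethe ansatz is mentioned in Ref. [1], but set aside as intractable.

Our main point is that the resonant problem has a full set of conserved quantities *whatever the values of the $\beta_k$*. If all the $\tan\beta_k$ are scaled by a common factor, the tunneling matrix obeys a second-order differential equation in that factor. Its "potential" is the generating function of Gaudin's commuting Hamiltonians [6]. The Bessel function in (1.1) is the weak-coupling solution of this equation.

Several of our tools are borrowed. An operator obeying such an equation is a Baxter operator [7], and counting Bethe states through a Wronskian is an established method [8]. The bath polarisations before and after tunneling are related to the "tridiagonal pairs" of Ref. [9], where changes of basis are studied. The idea of analysing a product of projectors through a commuting operator comes from time and band limiting [10]. What we add is the identification of the tunneling matrix with a Baxter operator, its normalised and complete spectrum, and the resulting dynamics.

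Section II describes the model and Section III gives the solution. Section IV examines three limiting cases. Section V turns to the generic case, and Section VI to some numbers. The longer derivations are in the Appendices. Interactions between bath spins are omitted throughout.

## II. THE MODEL AND ITS POLARISATION GROUPS

Let $\vec I_k=\vec\sigma_k/2$ be the bath spins, and $A=\sum_kI_k^z$. The "polarisation group" $\mathcal H_a$ is the eigenspace $A=a$, with projector $\Pi_a$ and polarisation $M=2a$. We take

$$H=\tau_z(\epsilon+\omega A)+\tau_+\mathcal T+\tau_-\mathcal T^\dagger , \tag{2.1}$$

where $\tau_+=|\Uparrow\rangle\langle\Downarrow|$ flips the central spin and $\mathcal T$ acts on the bath.

The basic case is

$$\mathcal T=\Delta U,\qquad U=\exp\Big(-2i\sum_k\beta_kI^y_k\Big),\qquad 0<\beta_k<\pi/2 . \tag{2.2}$$

This is orthogonality blocking. The fields on spin $k$ before and after tunneling miss being antiparallel by an angle $2\beta_k$, and each spin is quantised along its local field. Equation (2.2) also covers a single tunneling path acting by *any* product of one-spin unitaries. Each of these is a $y$-rotation between two $z$-rotations, and the latter can be absorbed into the bath bases for $\Uparrow$ and $\Downarrow$. The values $\beta_k=0,\pi/2$ are understood as limits.

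Write $\epsilon=\delta-L\omega/2$, with $L$ an integer and $|\delta|\le\omega/4$. The group $a$ with the central spin up is then nearly resonant with just one group with the central spin down, namely

$$b=L-a . \tag{2.3}$$

As in Ref. [1], we keep only the blocks $\Pi_a\mathcal T\Pi_b$ obeying (2.3), and call the result $\bar H$. This changes any probability by at most

$$4\pi\,\frac{\|\mathcal T\|}{\omega}\,\big(1+\|\mathcal T\|t\big), \tag{2.4}$$

independently of $N$ (Appendix A.1). In Sections III, IV and V.A the dynamics of $\bar H$ is found without further approximation.

## III. THE EXACT SOLUTION

### A. The spectrum

Put $g_k=\tan\beta_k$, and embed $U=U(0)$ in the family

$$U(s)=\exp\Big(-i\sum_k\theta_k(s)I_k^y\Big),\qquad \tan\frac{\theta_k(s)}2=e^sg_k . \tag{3.1}$$

We want the singular values of $Q(s)=\Pi_aU(s)\Pi_b$. Define

$$w=e^{2s},\qquad D(w)=\prod_k(1+g_k^2w),$$

$$r=|a-b|,\qquad m=|a+b|,\qquad n=\tfrac12(N-r-m).$$

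The smaller of the two groups has dimension $\binom Nn$.

**Main result.** *There are orthonormal vectors $|\nu\rangle\in\mathcal H_a$ and $|\bar\nu\rangle\in\mathcal H_b$, independent of $s$, such that*

$$Q(s)=\sum_{\nu=1}^{\binom Nn}\psi_\nu(s)\,|\nu\rangle\langle\bar\nu| ,\qquad \psi_\nu=\frac{w^{r/2}\,q_\nu(w)}{\sqrt{D(w)}} . \tag{3.2}$$

*The $q_\nu$ are real. Up to sign, they are exactly the polynomials $q$ of degree $n$ for which*

$$w^rq^2+w\,(q\,\partial_wp-p\,\partial_wq)-r\,qp=D(w) \tag{3.3}$$

*holds with some polynomial $p$. Each solution occurs with its algebraic multiplicity, which is one for generic $g_k$.*

Notice that (3.3) fixes the normalisation of $q$ as well as its roots. We make three remarks.

(i) An equivalent form of (3.3) is

$$\frac1{\psi^2}=1+w\,\partial_w\frac{p}{w^rq}. \tag{3.4}$$

Thus $dw/(w\psi^2)$ has residue 1 at $w=0$, and no other residue at finite $w$. If the roots $w_i$ of $q$ avoid the points $-g_k^{-2}$, they are simple, and these conditions read

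$$\sum_{k=1}^N\frac{g_k^2}{1+g_k^2w_i}-\frac{r+1}{w_i}=\sum_{j\ne i}\frac2{w_i-w_j}, \tag{3.5}$$

$$q(0)^2=\text{coefficient of }w^r\text{ in }\ \frac{D(w)}{\prod_i(1-w/w_i)^2}. \tag{3.6}$$

Equations (3.5) are of Richardson–Gaudin type [6].

(ii) At zero bias $b=-a$, so that $r=|M|$ and $m=0$. The leading coefficient of $q$ is then $\pm\prod_kg_k$, and the tunneling amplitudes $\Delta_\nu=\Delta|\psi_\nu(0)|$ are

$$\boxed{\ \Delta_\nu=\Delta\,\prod_{k=1}^N\sin\beta_k\prod_{i=1}^{(N-|M|)/2}\big|1-w_i^{(\nu)}\big|\ } \tag{3.7}$$

This is the exact replacement for (1.1). The Bethe roots have a direct meaning: if every $g_k$ is multiplied by the square root of a positive $w_i^{(\nu)}$, level $\nu$ stops tunneling.

(iii) Higher nuclear spins are included. A spin $I_k$ is the symmetric part of $2I_k$ spins $1/2$ with the same $g_k$. If different nuclei have different $g_k$, one keeps those solutions whose order of vanishing at each $-g_k^{-2}$ is $0$ or $2I_k+1$ (Appendix A.4).

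### B. A differential equation for the tunneling matrix

The reason for solvability can be given in a few lines. Define

$$X=\sum_k\sin\theta_k\,I_k^x,\qquad Y=\sum_k\sin\theta_k\,I_k^y,\qquad Z=\sum_k\cos\theta_k\,I_k^z .$$

Primes denote $d/ds$. Since $\theta_k'=\sin\theta_k$, we have

$$U'=-iYU,\qquad UAU^{-1}=X+Z,\qquad [Z,X]=iY' .$$

Let $\chi=U(s)\Pi_b$. The second relation gives $X\chi=(b-Z)\chi$. Applying $X$ again and using the third,

$$X^2\chi=(b-Z)^2\chi+iY'\chi .$$

The first relation gives $\chi''=-(Y^2+iY')\chi$. Eliminating $Y'$, we find

$$\chi''+K_b\chi=0,\qquad K_b(s)=X^2+Y^2-(Z-b)^2 .$$

Now $K_b$ commutes with $A$. We may therefore project on $\mathcal H_a$, and obtain the closed equation

$$Q''(s)+K_b(s)\,Q(s)=0 . \tag{3.8}$$

Next put $s_k=\ln g_k$ and $x_k=s+s_k$, so that $\sin\theta_k=\operatorname{sech}x_k$ and $\cos\theta_k=-\tanh x_k$. For distinct $g_k$ we use

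$$\operatorname{sech}x_j\operatorname{sech}x_k=\frac{\tanh x_k-\tanh x_j}{\sinh(s_k-s_j)},\qquad 1-\tanh x_j\tanh x_k=\frac{\tanh x_k-\tanh x_j}{\tanh(s_k-s_j)} .$$

These give

$$K_b(s)=\tfrac34\sum_k\operatorname{sech}^2x_k-A^2-b^2+2\sum_kH_k\tanh x_k , \tag{3.9}$$

$$H_k=\sum_{j\ne k}\frac{I_j^xI_k^x+I_j^yI_k^y+\cosh(s_k-s_j)\,I_j^zI_k^z}{\sinh(s_k-s_j)}-b\,I_k^z . \tag{3.10}$$

The $H_k$ are the XXZ Gaudin Hamiltonians in a field. They commute with $A$ and with one another, for any value of the field [6]. Hence $[K_b(s_1),K_b(s_2)]=0$, and by continuity this remains true when some $g_k$ coincide.

Equation (3.8) therefore separates into scalar equations

$$\psi_\nu''+V_\nu(s)\,\psi_\nu=0 , \tag{3.11}$$

where $V_\nu(s)$ is an eigenvalue of $K_b(s)$. Appendices A.2–A.4 derive the main result from this.

### C. The correlation function

By (3.2), $\bar H$ splits into two-level systems $\{|\Uparrow,\nu\rangle,|\Downarrow,\bar\nu\rangle\}$, together with unpaired states which do not move. Let

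$$P^{(0)}(t;\Delta,\delta)=1-\frac{\Delta^2}{\Delta^2+\delta^2}\,\sin^2\!\big(t\sqrt{\Delta^2+\delta^2}\big)$$

be the free return probability. If the central spin starts in $\Uparrow$, with the bath in equilibrium at temperature $T$, then

$$P_{\Uparrow\Uparrow}(t)=1-\sum_a\frac{e^{-\omega a/k_BT}}{[2\cosh(\omega/2k_BT)]^N}\sum_\nu\Big[1-P^{(0)}(t;\Delta_\nu,\delta)\Big]. \tag{3.12}$$

The inner sum runs over the solutions of (3.3) with $b=L-a$, and is empty if $|b|>N/2$. Nothing has been assumed about $N$, the $\beta_k$, or the polarisation.

## IV. THREE LIMITING CASES

### A. Equal flips, and small baths

If all $\beta_k=\beta$, the total spin $j$ is conserved and the $\psi_\nu(0)$ are Wigner functions $d^j_{ab}(2\beta)$. This is the case of equivalent nuclei [5]. The $\psi_\nu$ extend these functions to spins rotated through different angles.

For $N=2$, $M=0$, equation (3.5) gives $w=\pm1/g_1g_2$. Hence $\Delta_\nu=\Delta|\cos(\beta_1\pm\beta_2)|$, as direct diagonalisation confirms.

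For $N=3$, $M=1$ at zero bias, the three levels are given by (3.7) with the three roots of

$$g_1^2g_2^2g_3^2\,w^3-(g_1^2+g_2^2+g_3^2)\,w-2=0 .$$

### B. Weak flips

Consider the group $a=b=0$, on which the discussion of coherence in Ref. [1] centres. For small $g_k$ the potential is $V_\nu\simeq4\kappa_\nu w$, where

$$\kappa_\nu=\tfrac12\sum_kg_k^2+\sum_i\frac1{w_i^{(\nu)}}\ \ge0 ,$$

and (3.11) becomes Bessel's equation. More precisely, Appendix B.2 shows that for every even $N$ and all $g_k$,

$$\Big\langle\,\big|\psi_\nu(0)-J_0(2\sqrt{\kappa_\nu})\big|\,\Big\rangle\le\frac38\Big(\sum_kg_k^2\sum_kg_k^6\Big)^{1/2}. \tag{4.1}$$

The brackets denote the average over levels.

If $\max g_k\to0$ with $\sum g_k^2\to2\kappa$, then $\kappa_\nu$ is distributed as $\kappa x^2$ with weight $2xe^{-x^2}$ (Appendix B.1). We thus recover (1.1) for $M=0$. The orthogonality variable $x$ is seen to be the rescaled eigenvalue of a conserved quantity.

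### C. Strong unequal flips

In (1.1) the typical splitting falls only as a power of $\kappa$. This changes when the flips are finite and unequal, because the term $-Z^2$ in $K_0$ competes with $X^2+Y^2$. The physical point $s=0$ may then lie *under a barrier* of the Schrödinger equation (3.11).

Take $a=b=0$ and $N\to\infty$. Suppose that the mean of $\sin^22\beta_k$ over the bath tends to $\varsigma^2>0$, and the variance of $\cos2\beta_k$ to $\zeta^2>0$. Define

$$f_0=1-\frac{\varsigma}{\sqrt{\varsigma^2+\zeta^2}} . \tag{4.2}$$

Then for every $f<f_0$ there is a constant $C>0$ such that, for large $N$, at least a fraction $f$ of the levels obey

$$\Delta_\nu\le2\Delta\,e^{-C\sqrt N}. \tag{4.3}$$

The proof is in Appendix B.3. These states are exactly in resonance, and yet they are frozen. No choice of $\kappa$ in (1.1) gives a finite frozen fraction alongside levels with larger splittings on this exponential scale, since (1.1) has only one scale. The effect comes from the inequality of the $\beta_k$: $f_0$ vanishes with $\zeta$.

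## V. THE GENERIC CASE

### A. Interfering paths

The vectors in (3.2) do not depend on $s$, so different tunneling paths can be added level by level. Take

$$\mathcal T=\sum_\ell C_\ell\bigotimes_k\begin{pmatrix}1&-u_\ell g_k\\ v_\ell g_k&1\end{pmatrix}, \tag{5.1}$$

with arbitrary complex $C_\ell,u_\ell,v_\ell$. The individual factors need not be unitary.

For $a\ge b$, every matrix element involves $r+l$ upward and $l$ downward flips, for some $l$. It carries the factor $u_\ell^r(u_\ell v_\ell)^l$ in place of $w^{r/2+l}$. Hence (3.12) holds with

$$\Delta_\nu=\Big|\sum_\ell C_\ell\,u_\ell^{\,r}\,q_\nu(u_\ell v_\ell)\Big| . \tag{5.2}$$

For $a<b$ one replaces $u_\ell^r$ by $v_\ell^r$.

The important example is the two-instanton amplitude of Ref. [1],

$$\mathcal T=2\Delta\cos\Big(\Phi+\sum_k\alpha_k\,\vec n_k\cdot\vec\sigma_k\Big), \tag{5.3}$$

with all $\vec n_k\perp\hat z$. After rotating each spin about $\hat z$, this is (5.1) with $\beta_k=\alpha_k$ and $u_\ell=v_\ell=\pm1$. Therefore

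$$\Delta_\nu=2\Delta\,\big|\cos(\Phi+\pi r/2)\;\psi_\nu(0)\big| . \tag{5.4}$$

The shift $\pi r/2$ is missing from the corresponding formula of Ref. [1], and it interchanges allowed and forbidden transitions for odd $M$. At zero field, where $\Phi=\pi S$, tunneling is forbidden when $S+N/2$ is half-odd, in agreement with the Kramers parity of the total spin.

We may also add any number of spins which do not flip, with arbitrary frequencies and phases. Their $I^z$ are conserved and only shift $\epsilon$ and $\Phi$. Averaging (3.12) over them gives an exact solution in which all three mechanisms operate.

### B. Longitudinal phases and a spread of frequencies

Now allow arbitrary $\vec n_k$ in (5.3), and unequal frequencies $\omega_k$, for the spins which do flip. As in Ref. [1], we start from the Hamiltonian projected on $M=0$,

$$\bar H=\tau_z(\epsilon+\Xi)+\tau_x\,\Pi_0\mathcal T\Pi_0,\qquad \Xi=\sum_k(\omega_k-\omega)I_k^z . \tag{5.5}$$

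Define $\beta_k$, $\gamma_k$ and $\Gamma$ by

$$e^{i\gamma_k}\cos\beta_k=\cos\alpha_k+in_k^z\sin\alpha_k,\qquad \Gamma=\sum_k\gamma_kI_k^z .$$

Let $c$ run over the $d_0$ spin configurations of $\mathcal H_0$, on which $\Xi$ and $\Gamma$ have values $\Xi_c$ and $\Gamma_c$. Appendix C shows that the return probability, averaged over this group, is

$$P_0(t)=\frac1{d_0}\sum_{c,\nu}|\langle c|\nu\rangle|^2\,P^{(0)}\big(t;\,2\Delta\cos(\Phi+2\Gamma_c)\,\psi_\nu(0),\ \epsilon+\Xi_c\big)+\mathcal R , \tag{5.6}$$

$$|\mathcal R|\le4\Delta t^2\,\eta_\omega+8\Delta t\,(1+2\Delta t)\,\eta_\gamma . \tag{5.7}$$

Here

$$\eta_\omega^2=\sum_k(\omega_k-\omega)^2\sin^2\beta_k,\qquad \eta_\gamma^2=\sum_k(\gamma_k-\gamma)^2\sin^2\beta_k ,$$

and the constants $\omega,\gamma$ may be chosen freely, since $A=0$.

Equation (5.6) contains the phase, orthogonality and bias averages, with the second now exact. The error vanishes, for flips of any size, if the flipping spins share $\omega_k$ and $\gamma_k$. In the weak-coupling regime, $\alpha_k=O(N^{-1/2})$ and $\omega_k-\omega=O(\Delta N^{-1/2})$, it is $O(N^{-1/2})$ at fixed $\Delta t$.

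## VI. A REALISTIC EXAMPLE

Reference [1] considers a TbFe$_3$ grain with 2500 Tb nuclei and $\alpha_k\le0.08$. Model these as spins $1/2$ with a common frequency and transverse $\vec n_k$. The right side of (4.1) is then at most $\frac38\cdot2500\cdot\tan^4(0.08)<0.04$. The Bessel form thus gives the levels to within 4% of the bare amplitude on average, although about ten nuclei flip in each transition.

For amplitudes near $0.5$, the value quoted there for $^{55}$Mn in a soft MnF$_2$ grain, the same bound reaches unity at about $N=30$. One should then use (3.7). In a large bath with $\beta_k$ spread uniformly over $(0,\pi/4)$, equation (4.2) gives $f_0\simeq0.08$. A spread over $(0,\pi/2)$ gives $f_0=1-1/\sqrt2\simeq0.29$.

## VII. CONCLUSIONS

The resonant dynamics of the Prokof'ev–Stamp model is integrable for arbitrary, unequal flip amplitudes. Every tunneling splitting comes from a solution of (3.3), and every solution gives a splitting. This replaces the orthogonality average by an exact sum, valid for any bath size, polarisation and bias. It also bounds the error of the Bessel law, and shows how that law fails at strong coupling.

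Two limitations should be stated. First, each level is fixed by at most $N/2$ numbers, but the sum over levels still has exponentially many terms. Second, a spread of frequencies or longitudinal phases among strongly flipping spins is not solved exactly. For that case we have only (5.6), which is useful as long as (5.7) is small.

## APPENDIX A: DERIVATIONS FOR THE EXACT SOLUTION

### 1. The projection

This is a standard averaging argument (cf. [11]). Write $H=H_1+W$ and $\bar H=H_1+\bar W$, with $H_1=\tau_z(\epsilon+\omega A)$. Let $\mathcal T_j$ be the sum of the blocks $\Pi_a\mathcal T\Pi_b$ with $a+b=L+j$, and put

$$\Sigma_+=\sum_{j\ne0}\frac{\mathcal T_j}{2\delta+j\omega}=\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,F(\phi)\,e^{i\phi(A-L)}\mathcal Te^{i\phi A},\qquad F=\sum_{j\ne0}\frac{e^{-ij\phi}}{2\delta+j\omega}.$$

The mean square of $F$ is at most $\omega^{-2}\sum_{j\ne0}(|j|-\frac12)^{-2}=\pi^2/\omega^2$. Hence $\|\Sigma_+\|\le\pi\|\mathcal T\|/\omega$.

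The operator $\Sigma=\tau_+\Sigma_+-\tau_-\Sigma_+^\dagger$ obeys $[H_1,\Sigma]=W-\bar W$, so that

$$H(1-\Sigma)-(1-\Sigma)\bar H=\Sigma\bar W-W\Sigma .$$

Since $\|\bar W\|\le\|W\|=\|\mathcal T\|$, Duhamel's formula gives

$$\|e^{-iHt}-e^{-i\bar Ht}\|\le2\|\Sigma\|(1+\|\mathcal T\|t).$$

Probabilities differ by at most twice this, which is (2.4).

### 2. The diagonal form

We have

$$U(s)=D(w)^{-1/2}\bigotimes_k\begin{pmatrix}1&-e^sg_k\\ e^sg_k&1\end{pmatrix}.$$

A matrix element between $\mathcal H_b$ and $\mathcal H_a$ involves $r+2l$ flips, with $0\le l\le n$. Hence $Q=w^{r/2}D^{-1/2}\mathcal Q(w)$, where $\mathcal Q$ is a real matrix polynomial of degree at most $n$.

Up to a constant, $\mathcal Q(0)$ is the block of $(\sum_kg_kI_k^\pm)^r$. Conjugation by $\prod_kg_k^{\pm I_k^z}$ turns this into a power of the total raising or lowering operator. By angular momentum theory its rank is therefore $\binom Nn$.

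Each eigenvalue $V(s)$ of $K_b(s)$ on $\mathcal H_a$ is rational in $w$. It equals $-r^2$ at $w=0$ and $-m^2$ at $w=\infty$. By the Frobenius method, $\psi''+V\psi=0$ has exactly one solution of the form $w^{r/2}(1+O(w))$ with a power series in the bracket. Let $\Psi(s)$ act as this solution on each joint eigenspace. Then (3.8) gives

$$Q(s)=\Psi(s)\,\mathcal Q(0).$$

Since $U^{\mathsf T}=e^{i\pi A}Ue^{-i\pi A}$, the transpose $Q^{\mathsf T}$ obeys (3.8) with $a$ and $b$ exchanged. Comparing the two equations, $K_bQ=QK_a$. Now $\Psi$ commutes with $K_b$ and is invertible for small $w$. Therefore $K_b(s)\mathcal Q(0)=\mathcal Q(0)K_a(s)$ for small $w$, and by analyticity for all $s$.

It follows that $\mathcal Q(0)\mathcal Q(0)^{\mathsf T}$ commutes with every $K_b(s)$. Choose real joint eigenvectors $|\nu\rangle$ spanning its range, and let $|\bar\nu\rangle$ be $\mathcal Q(0)^{\mathsf T}|\nu\rangle$ normalised. This gives (3.2), with $q_\nu(0)\ne0$.

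Finally, the exponents of (3.11) at $w=\infty$ are $\pm m/2$, and $\deg q_\nu\le n$. This forces $\deg q_\nu=n$.

### 3. The normalisation

We first prove that each $\psi=\psi_\nu$ satisfies

$$\oint\frac{dw}{2\pi i\,w\,\psi^2}=\text{winding number of the contour about }w=0, \tag{A1}$$

for every closed contour avoiding $w=0$ and the zeros of $\psi^2$.

*The case $r=0$, with generic $g_k$.* Here $\mathcal Q(0)=1$, so $\psi^2=1$ at $w=0$ and the residue there is 1.

The determinant of $\mathcal Q(-g_k^{-2})$ is a rational function of the $g$'s. It equals 1 when $g_j=0$ for all $j\ne k$, because a single flip cannot return to the same group. Generically, therefore, no $q_\nu$ vanishes at any $-g_k^{-2}$.

All zeros of $\psi$ are then ordinary points of (3.11). They are simple, and $\psi''=0$ at each of them. Hence $ds/\psi^2=dw/(2w\psi^2)$ has no residue there, which proves (A1).

*The general case.* Add $r$ auxiliary spins, and consider the diagonal block $(a_0,a_0)$ of the enlarged bath, with $a_0=(a+b)/2$. Take a sequence of generic parameters in which the first $N$ tend to the given $g_k$ and the last $r$ tend to infinity.

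In the limit every auxiliary spin flips with certainty. The rational matrix function $QQ^{\mathsf T}$ then tends to a direct sum over the final auxiliary configurations. A configuration with total $I^z=e$ contributes $QQ^{\mathsf T}$ for the block $(a_0-e,\,a_0+e)$ of the original bath. The choice $e=(b-a)/2$ gives the block we want. The convergence is locally uniform in complex $w$, away from $0$ and the points $-g_k^{-2}$.

The eigenvectors do not depend on $w$, and converge along a subsequence. So each of our functions $\psi_\nu^2$ is a locally uniform limit of functions obeying (A1). Since $\psi_\nu\not\equiv0$, it obeys (A1) too.

*Passage to (3.3).* By (A1), $1/\psi^2-1=w\,\partial_w\rho$ for some rational function $\rho$. Suppose the $g_k$ are distinct. The possible poles of $\rho$ at finite $w$ are as follows.

(a) At $w=0$ there is a pole of order at most $r$.

(b) At a root of $q$ which is an ordinary point of (3.11), there is a simple pole.

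(c) At $w=-g_k^{-2}$ the exponents of (3.11) are $-\frac12$ and $\frac32$, by (3.9). Thus $q$ is either nonzero there, and $\rho$ is regular, or it has a double zero, and $\rho$ has a double pole.

In every case $p=w^rq\rho$ is a polynomial. This is (3.4).

### 4. Completeness

We count the solutions of (3.3), following the Wronskian method [8]. In the present problem the second solution of (3.11) contains a logarithm, so we give the count in full.

Rescale $q$ and $D$ to monic polynomials $\hat q$ and $\hat D$. Then

$$\mu\,w^r\hat q^2+w(\hat q\,\partial_w\hat p-\hat p\,\partial_w\hat q)-r\hat q\hat p=\hat D,\qquad \psi^2=\mu w^r\hat q^2/\hat D . \tag{A2}$$

Adding a multiple of $w^r\hat q$ to $\hat p$ changes nothing, so we set the coefficient of $w^{n+r}$ in $\hat p$ to zero. Comparing leading terms gives $\deg\hat p\le N-n$. It also fixes the coefficient of $w^{N-n}$ in $\hat p$ to be $1/m$ if $m>0$, and gives $\mu=1$ if $m=0$.

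There remain $N$ unknowns. Give weight $j$ to the coefficient of $w^{n-j}$ in $\hat q$, and to that of $w^{N-n-j}$ in $\hat p$. When $m>0$, give $\mu$ the weight $m$ of the deleted coefficient. The weights are then $1,\dots,n$ and $1,\dots,N-n$. The coefficient of $w^{N-j}$ on the left of (A2) is homogeneous of weight $j$, for $j=1,\dots,N$.

*These $N$ polynomials vanish together only at the origin.* Suppose $\hat D=w^N$. The nonzero roots $w_1,\dots,w_l$ of $\hat q$ are simple, since the left side of (A2) vanishes at a double root. Also $w^{N-r-1}/\hat q^2$ has no residue at them, so

$$m+2l-1=\sum_{j\ne i}\frac{2w_i}{w_i-w_j}.$$

Summing over $i$ gives $l(m+2l-1)=l(l-1)$, whence $l=0$ and $\hat q=w^n$. Equation (A2) becomes

$$w\,\partial_w\hat p-(n+r)\hat p=w^{N-n}-\mu w^{n+r},$$

and this forces the other unknowns to vanish.

We now use the weighted Bézout theorem [12]. A weighted homogeneous map $\mathbb C^N\to\mathbb C^N$ which vanishes only at the origin is proper. Each fibre has, with multiplicity, as many points as the product of the weights of the equations divided by that of the unknowns. Thus (A2) has exactly

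$$\frac{N!}{n!\,(N-n)!}$$

solutions for every $\hat D$, and they depend continuously on $\hat D$.

*For generic $g_k$ the levels give distinct solutions.* Take $s_k=\varepsilon^{N+1-k}$ and let $\varepsilon\to0$. Then

$$s_kH_k\to\sum_{j<k}\vec I_j\cdot\vec I_k .$$

These limits determine all the intermediate spins $(\vec I_1+\dots+\vec I_k)^2$, which label the states of $\mathcal H_a$ uniquely. The joint spectrum of the $H_k$ is therefore simple for small $\varepsilon$, and hence for generic $g_k$.

Now $\hat q_\nu$ determines $V_\nu=-\psi_\nu''/\psi_\nu$, and through (3.9) all the eigenvalues of the $H_k$. The $\binom Nn$ levels thus give distinct solutions, which exhaust the count. Both the list of solutions and the list of the $\psi_\nu^2$ are continuous in the $g_k$, so they agree for all positive $g_k$. This completes the proof of the main result.

For remark (iii), note that the total spin $j$ of a cluster with equal $g_k$ is conserved. It replaces $\frac34$ by $j(j+1)$ in (3.9), so the exponents at $-g_k^{-2}$ are $-j$ and $j+1$. The order of $q$ there is then $I_k-j$ or $I_k+j+1$. This equals $0$ or $2I_k+1$ exactly when $j=I_k$.

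## APPENDIX B: DERIVATIONS FOR THE LIMITING CASES

Here $a=b=0$. We write $\langle O\rangle$ for the normalised trace on $\mathcal H_0$, and $\|O\|_2^2=\langle O^\dagger O\rangle$. For real $v_k$ with mean $\bar v$,

$$\Big\|\sum_kv_kI_k^{x,y}\Big\|_2^2=\frac14\sum_kv_k^2,\qquad \Big\|\sum_kv_kI_k^z\Big\|_2^2=\frac{N\sum_k(v_k-\bar v)^2}{4(N-1)}\le\frac12\sum_kv_k^2 . \tag{B1}$$

### 1. Distribution of the potential

Let $u_k,v_k$ be real and tend uniformly to zero, with $\sum u_k^2\to\varsigma^2$, $\sum v_k=0$ and $\sum v_k^2\to\zeta^2$. Put

$$\mathcal K=\tfrac12\{J_+,J_-\}-J_z^2,\qquad J_\pm=\sum_ku_kI_k^\pm,\qquad J_z=\sum_kv_kI_k^z .$$

We claim that the eigenvalue distribution of $\mathcal K$ on $\mathcal H_0$ tends to that of

$$\tfrac14\big[\varsigma^2(x^2+y^2)-\zeta^2z^2\big], \tag{B2}$$

where $x,y,z$ are independent standard Gaussians.

First, $J_z$ is a sum over a random half of the $v_k$. Such a sum is asymptotically Gaussian when the $v_k$ tend uniformly to zero, and has uniformly bounded exponential moments [13]. Its moments therefore tend to those of $\zeta z/2$.

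Now consider a diagonal element of a product containing $l$ factors $J_+$, $l$ factors $J_-$ and $j$ factors $J_z$. The raising and lowering operators must pair up on common sites. Terms in which two pairs share a site have total weight $O(\sum u_k^4)\to0$.

Each of the $l!$ pairings then gives $l$ factors $\sum_ku_k^2(\frac12\pm I_k^z)$. These are bounded, and tend to $\varsigma^2/2$ in mean square by (B1). The flips shift $J_z$ by at most $2l\max|v_k|\to0$. The trace therefore tends to $l!\,(\varsigma^2/2)^l$ times the $j$-th moment of $\zeta z/2$.

This reproduces the moments of (B2). They determine that distribution, since it has exponential tails. The choice $u_k=g_k$, $v_k=0$ gives the law of $\kappa_\nu$ quoted in Section IV.B.

### 2. The error of the Bessel law

Let $G_j=\sum_kg_k^j$ and $X_0=2e^s\sum_kg_kI_k^x$, and define $Y_0$ likewise. The operator $X_0^2+Y_0^2$ is the term of order $w$ in $K_0$ on $\mathcal H_0$. It therefore belongs to the commuting family, with eigenvalues $4w\kappa_\nu$. Expanding (3.11) to this order gives the formula for $\kappa_\nu$ in the text.

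We have

$$0\le2e^sg_k-\sin\theta_k\le2e^{3s}g_k^3,\qquad 1-\cos\theta_k\le2wg_k^2 .$$

By (B1),

$$\|X-X_0\|_2\,\|X+X_0\|_2\le2w^2\sqrt{G_2G_6},\qquad \|Z\|_2^2\le2w^2G_4\le2w^2\sqrt{G_2G_6},$$

and $Y$ obeys the same bound as $X$. Since $X^2-X_0^2=\frac12\{X-X_0,X+X_0\}$, the Schwarz inequality for the trace norm shows that $R_\nu=V_\nu-4w\kappa_\nu$ satisfies

$$\langle|R_\nu(s)|\rangle\le6e^{4s}\sqrt{G_2G_6}.$$

Variation of constants gives

$$\psi_\nu(0)-J_0(2\sqrt{\kappa_\nu})=-\int_{-\infty}^0\mathcal G(0,s)\,R_\nu(s)\,\psi_\nu(s)\,ds .$$

Here $y=\mathcal G(\cdot,s)$ solves $y''+4\kappa_\nu wy=0$, with $y(s)=0$ and $y'(s)=1$. It is concave up to its first maximum. Afterwards it never exceeds that maximum in modulus, because $y^2+y'^2/4\kappa_\nu w$ does not increase. Hence $|\mathcal G(0,s)|\le|s|$.

Also $|\psi_\nu|\le1$, since $Q$ is a block of a unitary matrix. Equation (4.1) follows from $\int_{-\infty}^0|s|e^{4s}ds=1/16$.

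### 3. The frozen levels

Apply (B2) with $u_k=N^{-1/2}\sin2\beta_k$, and with $v_k$ equal to $N^{-1/2}\cos2\beta_k$ minus its mean. This gives the limiting law of $V_\nu(0)/N$. The probability that (B2) is positive is the Gaussian average of $e^{-\zeta^2z^2/2\varsigma^2}$, which equals $1-f_0$.

For $f<f_0$ we may therefore choose $\xi>0$ and $f_1>f$ such that, for large $N$, at least a fraction $f_1$ of the levels have $V_\nu(0)<-2\xi N$.

Next, $K_0'=\{X,X'\}+\{Y,Y'\}-\{Z,Z'\}$, and (B1) gives $\langle|V_\nu'(s)|\rangle\le3N$ for all $s$. By Markov's inequality, the fraction of levels for which $V_\nu$ departs from $V_\nu(0)$ by more than $\xi N$ somewhere in $|s|\le h$ is at most $6h/\xi$. Fix $h$ so that this is less than $f_1-f$.

At least a fraction $f$ of the levels then have $V_\nu\le-\xi N$ throughout $|s|\le h$. For these, consider

$$\pm\psi_\nu(s)-\frac{\cosh(s\sqrt{\xi N})}{\cosh(h\sqrt{\xi N})}.$$

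This is non-positive at $s=\pm h$, and by (3.11) it cannot have a positive interior maximum. Hence $|\psi_\nu(0)|\le1/\cosh(h\sqrt{\xi N})$, which is (4.3).

## APPENDIX C: DERIVATION FOR THE GENERIC CASE

After rotating each spin about $\hat z$, we have

$$\prod_ke^{i\alpha_k\vec n_k\cdot\vec\sigma_k}=e^{i\Gamma}Ue^{i\Gamma}.$$

On $\mathcal H_0$ the matrix $Q=Q(0)$ is symmetric, with $|\bar\nu\rangle=|\nu\rangle$. Therefore

$$\Pi_0\mathcal T\Pi_0=\Delta\sum_\pm e^{\pm i\Phi}e^{\pm i\Gamma}Qe^{\pm i\Gamma}.$$

Let $\bar H_c$ be $\bar H$ with $\Xi,\Gamma$ replaced by the numbers $\Xi_c,\Gamma_c$. Evolving each $|\Uparrow,c\rangle$ with its own $\bar H_c$ gives exactly the sum in (5.6). We must compare this with the true evolution $\chi_c(t)=e^{-i\bar Ht}|\Uparrow,c\rangle$.

Write $\|\cdot\|_{\rm av}$ for the root mean square of the norm over $c$. The $\chi_c$ are orthonormal, in a space of dimension $2d_0$. Hence $\|O\chi_c\|_{\rm av}\le\sqrt2\,\|O\|_2$ for any operator $O$ on $\mathcal H_0$.

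We have $[\Xi,Q]=\Pi_0(\Xi-U\Xi U^{-1})U\Pi_0$, where

$$\Xi-U\Xi U^{-1}=\sum_k(\omega_k-\omega)\big[(1-\cos2\beta_k)I_k^z-\sin2\beta_k\,I_k^x\big].$$

The cross terms between $I^z$ and $I^x$ have zero trace, so (B1) gives $\|[\Xi,Q]\|_2\le\sqrt2\,\eta_\omega$. In the same way $\|[\Gamma,Q]\|_2\le\sqrt2\,\eta_\gamma$.

Now

$$(\Xi-\Xi_c)\chi_c(t)=-i\int_0^te^{-i\bar H(t-t_1)}[\Xi,\bar H]\,\chi_c(t_1)\,dt_1 ,$$

and similarly for $\Gamma$. Therefore

$$\|(\Xi-\Xi_c)\chi_c\|_{\rm av}\le4\Delta t\,\eta_\omega,\qquad \|(\Gamma-\Gamma_c)\chi_c\|_{\rm av}\le4\Delta t\,\eta_\gamma .$$

For the tunneling term we use

$$e^{i\Gamma}Qe^{i\Gamma}-e^{2i\Gamma_c}Q=Q\,(e^{2i\Gamma}-e^{2i\Gamma_c})+[e^{i\Gamma},Q]\,e^{i\Gamma},$$

together with $\|Q\|\le1$ and $\|[e^{i\Gamma},Q]\|_2\le\|[\Gamma,Q]\|_2$. Adding the two signs, we find

$$\|(\bar H-\bar H_c)\chi_c(t)\|_{\rm av}\le4\Delta t\,\eta_\omega+(16\Delta^2t+4\Delta)\,\eta_\gamma .$$

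By Duhamel's formula, the time integral of this bounds the difference between the two evolved states. Twice the integral bounds the difference between the probabilities, and this is (5.7).
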